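\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Online Degree-Bounded\\ Steiner Network Design with Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online degree-bounded Steiner forest problem, $k$ vertex pairs of an $n$-vertex graph arrive one at a time, and each must be connected on arrival while all degrees stay small. Without edge weights, an $O(\log n)$-competitive algorithm is known. With edge weights, the best known algorithm loses $O(\log^2 n)$ in the weight and $O(\log^2 n\log(n\rho))$ in the degrees, where $\rho$ is the ratio of the largest to the smallest positive weight.

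We give a deterministic algorithm that loses $O(\log k)$ in the weight and $O(\log(n\rho))$ in the degrees. If it is given a feasible weight budget, it exceeds both the budget and the degree bounds by a factor of $O(\log k)$, and neither factor can be improved. In particular, the unweighted ratio improves to $O(\log k)$.

We also determine the cost of not knowing the budget. Suppose that the optimum exceeds an initial estimate by a factor $\Lambda$, and that a weight ratio of order $R\ge\log k$ is allowed. For Steiner tree, the best possible degree violation is $\Theta(\min\{k,\log k+\log\Lambda/\log R\})$ for all $k$, $R$ and $\Lambda$. For Steiner forest we obtain the same bound when $R\ge\log^{1+\Omega(1)}k$ or $\Lambda\le k^{O(1)}$, and come within a factor $O(\log\log k)$ of it otherwise.
\end{abstract}

\section{Introduction}
Degree-bounded network design asks for a subgraph that meets given connectivity demands without overloading any vertex. In the {\sc degree-bounded Steiner forest} problem the demands are vertex pairs. In the {\sc degree-bounded Steiner tree} problem all pairs share a root. Offline, both admit constant-factor guarantees for the weight and the degrees at once (\cite{LS13}, STOC'08).

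Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke (\cite{DEHLR}, SODA'16) introduced the online versions. Their main theorem states that, without edge weights, a greedy algorithm is $O(\log n)$-competitive for Steiner forest, and they prove a matching lower bound. They also show that with exponentially large weights, every online algorithm loses $\Omega(n)$ in either the weight or the degrees. A weighted guarantee must therefore depend on the range of the weights, or on some knowledge of the optimum.

Together with Seddighin, the same authors (\cite{DEHLRS}, ICALP'16) obtained such a guarantee. Their algorithm has weight ratio $O(\log^2 n)$ and violates the degree bounds by a factor $O(\log^2 n\log(n\rho))$.\footnote{These are the bounds of Theorem~1.1 in \cite{DEHLRS}. Section~2 of its arXiv version states them with $\log^3 n$ in place of $\log^2 n$. We compare with the stronger statement.} To our knowledge these are still the best bounds. They come from composing two reductions, each of which loses at least a logarithm. In this paper we show that the losses need not multiply. The weight and the degrees can be controlled simultaneously, each as well as it can be controlled alone.

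\subsection{Our Contributions}
Every edge $e$ has a weight $w_e\ge0$ and every vertex $v$ has a degree bound $b_v\ge1$. The \emph{load} of $v$ in a subgraph $H$ is $\deg_H(v)/b_v$. Let $\OPT_b$ be the least weight of a subgraph that satisfies all $k$ demands with all loads at most one. Our algorithms receive an arbitrary estimate $W_0>0$ of this weight, and we write
\[ \Lambda=\max\{1,\OPT_b/W_0\}. \]
They are deterministic, run in polynomial time, and know neither $k$ nor $\OPT_b$. Our main result concerns the \emph{pricing algorithm} (PA) of Section~\ref{sec:forest}.

\begin{theorem}\label{thm:main}
For every parameter $\alpha\ge1$, PA outputs a Steiner forest of weight $O(\alpha\log k)\cdot\OPT_b+O(W_0)$ and maximum load
\[ O\Big(\log k+\frac{\log\Lambda}{\log(2\alpha)}\Big). \]
\end{theorem}

\begin{corollary}\label{cor:main}
The following guarantees can be achieved online for Steiner forest.
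\begin{enumerate}
\item[(a)] Given a budget $W_0\ge\OPT_b$: weight $O(\log k)\cdot\OPT_b+O(W_0)$ and load $O(\log k)$.
\item[(b)] Given no information: weight $O(\log k)\cdot\OPT_b$ and load $O(\log(n\rho))$.
\item[(c)] Without weights, and for arbitrary bounds $b_v>0$: load $O(\log k)\cdot\OPT$, where $\OPT$ is the least maximum load of a subgraph satisfying the demands.
\end{enumerate}
\end{corollary}

Part~(c) strengthens the main theorem of \cite{DEHLR}, since $k\le n^2$ once repeated demands are discarded, and $k$ may be far smaller than $n$. Part~(b) improves both bounds of \cite{DEHLRS}. In part~(a) both factors are optimal, by \cite{IW91} for the weight and by \cite{DEHLR} for the load.

PA gives each vertex a price that is exponential in its load, as in the routing algorithm of Aspnes \textit{et al.}~\cite{AAFPW} and in \cite{DEHLRS}. It measures a path by the larger of its weight and its \emph{highest} price, and runs a variant of the algorithm of Berman and Coulston~\cite{BC97} with this measure. The key point is that the two parts of the measure behave differently. The weight of the optimum is charged at each of $O(\log k)$ scales. A vertex is charged only at the scales below its price, and these charges form a geometric series. Thus no logarithm is lost on the prices. Moreover, a high total price certifies a high optimal weight. PA therefore never has to restart, which is why $\log\Lambda$ enters additively.

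For Steiner tree we obtain a better dependence on $\Lambda$ when the weight ratio is close to $\log k$.

\begin{theorem}\label{thm:tree}
For every $R\ge2$ there is an online algorithm for Steiner tree with weight $O(R+\log k)\cdot\max\{\OPT_b,W_0\}$ and maximum load $O(\log k+\log\Lambda/\log R)$.
\end{theorem}

The next theorem is obtained from the two hard instances of \cite{DEHLR}, after rescaling one of them.

\begin{theorem}\label{thm:lower}
Let $k,R\ge2$ and $\Lambda\ge1$. Suppose that a randomized online algorithm for Steiner tree always has expected weight at most $R\cdot\max\{\OPT_b,1\}$. Then on some instance with at most $k$ demands, all $b_v=3$, and $\OPT_b\le\Lambda$, its expected maximum load is $\Omega(\min\{k,\log k+\log\Lambda/\log R\})$.
\end{theorem}

Our algorithms output forests with at most $2k$ leaves, so their load is also $O(k)$. Hence Theorems~\ref{thm:tree} and~\ref{thm:lower} determine the trade-off for Steiner tree for every $R\ge\log k$, and weight ratios $o(\log k)$ are impossible~\cite{IW91}. For Steiner forest, Theorem~\ref{thm:main} with $\alpha=R/\log k$ matches the lower bound if $\Lambda\le k^{O(1)}$, or if $R\ge\log^{1+\delta}k$ for a constant $\delta>0$. In the remaining range a gap of $O(\log\log k)$ in the load is left. We have not been able to close it.

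\subsection{Related Degree-Bounded Connectivity Problems}
F\"urer and Raghavachari (\cite{FR94}, SODA'92) find a Steiner tree whose maximum degree is within one of the optimum. The bicriteria study of the weighted problem goes back to Marathe \textit{et al.}~\cite{MRSR98}. For spanning trees, Goemans (\cite{G06}, FOCS'06) and Singh and Lau (\cite{SL07}, STOC'07) achieve optimal weight with additive degree violations of two and one, respectively. Lau and Singh~\cite{LS13} treat Steiner forests and survivable networks. All of these algorithms need the demands in advance.

\subsection{Related Online Problems}
Without degree bounds, the optimal competitive ratio is $\Theta(\log k)$. This was shown for Steiner tree by Imase and Waxman~\cite{IW91} and for Steiner forest by Berman and Coulston (\cite{BC97}, STOC'97). The latter algorithm works in levels and buys extra connections between nearby terminals. We borrow this structure, along with the level-by-level counting in the analysis of Umboh (\cite{U15}, SODA'15). The plain greedy algorithm would not suffice here, since Gholami \textit{et al.}~\cite{GHHJ} recently showed that its ratio for Steiner forest is $\Theta(\log k\log\log k)$. Nor would it suffice to treat prices as node weights, since the ratio known for online node-weighted Steiner forest is $O(\log k\log n)$ (\cite{BEV}, SODA'25).

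\subsection{Preliminaries}
The graph $G=(V,E)$, the weights and the degree bounds are known in advance. Demand $i$ is a pair $(s_i,t_i)$ of distinct vertices. These are called \emph{terminals}, and each is a \emph{mate} of the other. The online solution $H$ can only grow, and we regard an isolated vertex as a component of $H$. Logarithms are to base two. We put
\[ L=\log(2k),\qquad \eps=1/400,\qquad b(X)=\textstyle\sum_{v\in X}b_v . \]
Note that $|X|\le b(X)$. Let $\delta(U)$ be the set of edges leaving $U\subseteq V$, and consider the relaxation
\begin{equation}\tag{$\mathbb P$}\label{lp}
\begin{aligned}
\text{minimize}\quad &\textstyle\sum_e w_ex_e\\
\text{subject to}\quad &x(\delta(U))\ge1 &&\text{for every $U$ that separates a demand,}\\
&x(\delta(v))\le b_v &&\text{for every $v\in V$,}\\
&x\ge0.
\end{aligned}
\end{equation}
It can be solved in polynomial time. We assume that it is feasible and denote its value by $W$, so that $W\le\OPT_b$. We prove both upper bounds with $W$ in place of $\OPT_b$.

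Fix an optimal solution $x$ and let $m_u=\sum_{e\in\delta(u)}w_ex_e$. Then $\sum_um_u=2W$. The following lemma is the usual moat argument~\cite{AKR95,GW95}, carried out after deleting a set of vertices. Distances are taken with respect to $w$.

\begin{lemma}\label{lem:disks}
Let $X\subseteq V$ and let $Z$ be a set of terminals outside $X$. For $z\in Z$ let $r_z>0$ and $D_z=\{u\notin X:\dist_{G-X}(z,u)<r_z\}$. If these disks are pairwise disjoint and each $D_z$ misses a mate of $z$, then
\[ |Z|\le b(X)+\sum_{z\in Z}\frac1{r_z}\sum_{u\in D_z}m_u . \]
\end{lemma}
\begin{proof}
Fix $z$, choose $r$ uniformly from $[0,r_z)$, and let $U=\{u\notin X:\dist_{G-X}(z,u)\le r\}\subseteq D_z$. This set separates a demand, so $x(\delta(U))\ge1$. For an edge $e=uv$ with $u\in D_z$ and $v\notin X$, the probability that $u\in U$ and $v\notin U$ is at most $w_e/r_z$. Taking expectations gives
\[ 1\le x(E_z)+\frac1{r_z}\sum_{u\in D_z}m_u, \]
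where $E_z$ is the set of edges between $D_z$ and $X$. The sets $E_z$ are disjoint and consist of edges incident to $X$. Hence $\sum_zx(E_z)\le b(X)$.
\end{proof}

\section{Online Edge-Weighted Degree-Bounded Steiner Forest}\label{sec:forest}
We first describe how PA buys a path, then how it sets prices, and finally which paths it buys.

To \emph{buy} a path $P$ between two terminals, contract the components of $H$. Then $P$ becomes a walk. Choose a simple path with the same ends inside this walk, and add its edges to $H$. If the two terminals were already connected, nothing happens. Otherwise we speak of a \emph{purchase}. A purchase merges all the components on the chosen path, and each of them contains at most two endpoints of new edges, counted with multiplicity. Thus $H$ remains a forest whose leaves are terminals. In particular, at most $2k$ vertices ever have degree three or more.

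A vertex becomes \emph{active} when its degree first exceeds two. We number the active vertices $1,2,\dots$ in order of activation, breaking ties arbitrarily, and let $i_v\le2k$ be the number of $v$. Define
\[
y_v=\frac{\eps\,(1+\eps/b_v)^{\deg_H(v)}}{i_v^2\,b_v}\ \text{ for active $v$},\qquad y_v=0\ \text{ otherwise},\qquad \phi=1+\sum_vb_vy_v .
\]
The \emph{price} of $v$ is $p_v=Sy_v$, where the \emph{scale} is $S=W_0\,\alpha^{\lfloor\log\phi\rfloor}$. After each purchase we first update $y$ and $\phi$, and then update $S$. Prices never decrease.

For an integer $j$, a path is \emph{$j$-short} if its weight is at most $2^j$ and each of its vertices has price at most $2^j$. Such a path can be found by a shortest-path computation after deleting the more expensive vertices.

For every integer $j$, PA keeps a set $N_j$ of \emph{centers}, which is initially empty. When demand $i$ arrives, it sets $j_i=\lfloor\log(W_0/i^2)\rfloor$ and performs the following \emph{round} for $j=j_i,j_i+1,\dots$.
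\begin{enumerate}
\item If there is a $j$-short path from $s_i$ to $t_i$, buy it and stop processing this demand.
\item Otherwise do the following, first for $z=s_i$ and then for $z=t_i$. If there is a $j$-short path from $z$ to a vertex of $N_j$, buy one such path. If there is none, add $z$ to $N_j$.
\end{enumerate}
A purchase made in round $j$ has \emph{level} $j$. Degrees are less than $n$, so all prices are at most $W_0(2\alpha)^{O(n)}$. Hence Step~1 succeeds after a number of rounds that is polynomial in the input size.

\subsection{Analysis}
We bound the number of centers first. We then bound the weight and the prices paid in terms of the centers, and finally control the growth of $\phi$.

Given any prices $p\ge0$, call a set $Z$ of terminals \emph{$j$-separated} if no $j$-short path joins two distinct vertices of $Z$, and every $z\in Z$ has a mate to which it is joined by no $j$-short path. This property is preserved when prices rise. In particular, $N_j$ is $j$-separated at all times. In the next lemma, the factor $L$ multiplies only the weight.

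\begin{lemma}\label{lem:separated}
Let $p\ge0$ be any prices, and let $Z_j$ be $j$-separated for every integer $j$. Then
\[ \sum_j2^j|Z_j|\le20LW+8\sum_vb_vp_v . \]
\end{lemma}
\begin{proof}
Let $X_j=\{v:p_v>2^j\}$. In $G-X_j$, the disks of radius $2^{j-1}$ around the vertices of $Z_j\setminus X_j$ are disjoint, and each misses a mate of its center. By Lemma~\ref{lem:disks} and $|X_j|\le b(X_j)$,
\begin{equation}\label{eq:level}
|Z_j|\le2b(X_j)+4W/2^j .
\end{equation}
We split the levels into three ranges.
\begin{itemize}
\item The levels with $2^j\le W/k$ contribute at most $4W$ in total, because $|Z_j|\le2k$.
\item There are at most $\log k+4$ levels with $W/k<2^j\le8W$. By \eqref{eq:level}, each contributes at most $4W+2\cdot2^jb(X_j)$.
\item If $2^j>8W$, then \eqref{eq:level} gives $|Z_j|\le2b(X_j)+1/2$. As $|Z_j|$ is an integer, $|Z_j|\le4b(X_j)$.
\end{itemize}
The sum is therefore at most $4W(\log k+5)+4\sum_j2^jb(X_j)$. To finish, note that $\log k+5\le5L$ and
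\[ \sum_j2^jb(X_j)=\sum_vb_v\sum_{j:\,2^j<p_v}2^j\le2\sum_vb_vp_v . \qedhere\]
\end{proof}

Fix any moment of the execution, possibly one between the update of $\phi$ and the update of $S$. Let $\Psi=S\phi$ at this moment. Then $\Psi\ge W_0$ and $\Psi\ge\sum_vb_vp_v$. Let $K$ be the sum of $2^j$ over all purchases so far, where $j$ is the level of the purchase. Clearly $w(H)\le K$.

\begin{lemma}\label{lem:K}
$K\le40LW+20\Psi$.
\end{lemma}
\begin{proof}
Let $M_j$ be the union of the current set $N_{j-1}$ and the endpoints of those demands $i$ seen so far that have $j_i=j$. Whenever a demand enters round $j$, both of its endpoints are connected in $H$ to $M_j$. This is trivial in its first round, and otherwise it is ensured by Step~2 of round $j-1$.

Both ends of a purchase of level $j$ have entered round $j$, either for the current demand or for an earlier one. The purchase thus merges two distinct components that meet $M_j$. The number of components meeting the fixed set $M_j$ starts at $|M_j|$ and never grows. So there are at most $|M_j|$ purchases of level $j$. By Lemma~\ref{lem:separated},
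\[ K\le\sum_j2^j|M_j|\le2\sum_j2^j|N_j|+\sum_i\frac{2W_0}{i^2}\le40LW+16\Psi+4W_0 . \qedhere\]
\end{proof}

The \emph{charge} of a purchase is the sum of $p_u+p_v$ over its new edges $uv$, at the prices just before the purchase. Let $A$ be the total charge so far. One purchase may touch many expensive vertices, but it then merges many components. We exploit this by applying the counting argument of \cite[Lemma~2.2]{DEHLR} at every price threshold.

\begin{lemma}\label{lem:A}
$A\le2K+2\Psi\le80LW+42\Psi$.
\end{lemma}
\begin{proof}
Fix $\theta>0$ and let $Y$ be the set of vertices whose current price exceeds $\theta$. Consider a purchase of level $j$. Let $h$ be the number of endpoints of its new edges, with multiplicity, whose price exceeded $\theta$ just before the purchase. If $2^j\le\theta$, then $h=0$. In any case these endpoints belong to $Y$ and lie in at least $h/2$ components, which the purchase merges. So the number of components meeting $Y$ drops by at least $h/2-1$. This number starts at $|Y|$ and never grows. Therefore the sum of $h$ over all purchases is at most
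\[ 2\cdot\#\{\text{purchases whose level $j$ has }2^j>\theta\}+2|Y| . \]
Integrating over $\theta$ yields $A\le2K+2\sum_vp_v\le2K+2\Psi$. Lemma~\ref{lem:K} gives the second inequality.
\end{proof}

\emph{Phase} $q$ is the period during which the scale is computed from $\lfloor\log\phi\rfloor=q$. It is \emph{completed} by the purchase that raises $\phi$ to at least $2^{q+1}$. A completed phase certifies that $W$ is large.

\begin{lemma}\label{lem:phase}
If phase $q$ is completed, then $W_0(2\alpha)^q\le LW$.
\end{lemma}
\begin{proof}
The value $\phi$ grows in two ways. A vertex has degree at most four on activation, so all activations together add at most $\eps(1+\eps)^4\sum_ii^{-2}\le2\eps$. An already active vertex $v$ that receives $d\in\{1,2\}$ new edges adds
\[ b_vy_v\big((1+\eps/b_v)^d-1\big)\le2\eps d\,y_v . \]
In particular, one purchase multiplies $\phi$ by at most $1+4\eps=1.01$. So no phase is skipped, and phase $q$ starts with $\phi\le1.01\cdot2^q$.

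Consider the moment after the purchase that completes the phase, when $\phi$ has been updated but $S=W_0\alpha^q$ has not. Since $\phi\ge2^{q+1}$, the growth of $\phi$ during the phase is at least $0.49\,\phi$. The scale was constant during the phase, so this growth is at most $2\eps+2\eps A/S$. Multiplying by $S\le\Psi$ and using Lemma~\ref{lem:A}, we get
\[ 0.49\,\Psi\le160\eps LW+86\eps\Psi=0.4\,LW+0.215\,\Psi . \]
Thus $W_0\alpha^q2^{q+1}\le\Psi\le2LW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the phase at the end of the execution, so that $\phi<2^{Q+1}$ and $\Psi<2W_0(2\alpha)^Q$. If $Q\ge1$, then $W_0(2\alpha)^{Q-1}\le LW$ by Lemma~\ref{lem:phase}. Whether or not $Q\ge1$, it follows that
\[ \Psi\le2W_0+4\alpha LW\qquad\text{and}\qquad Q\le1+\log L+\frac{\log\Lambda}{\log(2\alpha)} . \]
By Lemma~\ref{lem:K},
\begin{equation}\label{eq:weight}
w(H)\le120\,\alpha LW+40\,W_0 .
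\end{equation}
An inactive vertex has load at most two. For an active vertex $v$, Bernoulli's inequality and $b_vy_v\le\phi$ give
\[ (1+\eps)^{\deg_H(v)/b_v}\le(1+\eps/b_v)^{\deg_H(v)}\le(2k)^2\,2^{Q+1}/\eps . \]
Its load is therefore $O(L+Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We take $\alpha=1$ throughout. Part~(a) is the case $\Lambda=1$.

For (b), discard repeated demands and let $W_0=w_{\min}/50$, where $w_{\min}$ is the least positive weight. Then $\Lambda\le50n\rho$. If $\OPT_b>0$, then $W_0\le\OPT_b$. If $\OPT_b=0$, then \eqref{eq:weight} gives $w(H)<w_{\min}$, and so $w(H)=0$.

For (c), keep a guess $\lambda$, initially $1/\max_vb_v\le\OPT$. Run PA with zero weights and bounds $\lambda b_v$, after deleting the vertices with $\lambda b_v<1$. Suppose that a new demand has a deleted endpoint or makes \eqref{lp} infeasible for the current run. Then double $\lambda$, start a fresh run, and offer it this demand, repeating if necessary. The output is the union of all runs. No doubling occurs once $\lambda\ge\OPT$, so $\lambda\le2\,\OPT$ at all times. A run with guess $\lambda$ has $W=0$ and adds $O(\lambda L)$ to each load. Summing over the guesses gives $O(L)\cdot\OPT$.
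\end{proof}

\section{The Optimal Trade-off for Steiner Tree}\label{sec:tree}
Now all demands have the form $(t_i,r)$ for a root $r$, and $H$ is a tree that initially consists of $r$ alone. In Section~\ref{sec:forest} the total charge could be as large as $LW$. Here we split the purchases into two types. One type is charged only $O(W)$ on account of the weight of the optimum. The other type affects each vertex during only one period of the execution.

Let $W_i$ be the value of \eqref{lp} for the first $i$ demands, where $i\ge1$. We divide the demands into \emph{windows}. The first demand opens a window. A window opened by demand $i$ has \emph{budget} $B=R\cdot\max\{W_0,W_i\}$. It lasts until the first demand $i'$ with $W_{i'}>B$, which opens the next window. Each budget exceeds the previous one by a factor of at least $R$, so there are at most $1+\log\Lambda/\log R$ windows. Let $T$ be the tree at the opening of the current window.

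Every purchase is a path from the new terminal that meets $H$ only in its last vertex, where it \emph{attaches}. A purchase is either \emph{regular} or \emph{auxiliary}. If $c\ge1$ regular purchases have attached at $v$, the first of them for demand $i$, let
\[ y_v=\frac{\eps\,(1+\eps/b_v)^{c-1}}{i^2\,b_v}. \]
If there have been none, let $y_v=0$. Define $y'_v$ in the same way from the auxiliary purchases of the current window. Let $\phi=1+\sum_vb_vy_v$, and let $\phi_0$ be its value at the opening of the window. The regular and auxiliary prices are
\[ p_v=By_v/\phi_0\qquad\text{and}\qquad p'_v=By'_v . \]
Neither decreases within a window. For a path $P$, write $p(P)$ and $p'(P)$ for the highest price of a vertex on $P$.

A terminal that is already in $H$ is ignored. For any other terminal $z$, the algorithm computes
\begin{align*}
a(z)&=\min\{\max\{w(P),p(P)\}: P\text{ is a path from $z$ to $T$}\},\\
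a'(z)&=\min\{\max\{w(P),p'(P)\}: P\text{ is a path from $z$ to $H$ that avoids $T$}\},
\end{align*}
where $\min\emptyset=\infty$. There are two cases.
\begin{enumerate}
\item If $a'(z)\le a(z)$, buy a path attaining $a'(z)$. This purchase is auxiliary.
\item Otherwise, among the paths from $z$ to $H$ of weight at most $a(z)$, buy one that minimizes $p(P)$. Call this minimum $\beta(z)$, and note that $\beta(z)\le a(z)$. This purchase is regular, and we also call $z$ regular.
\end{enumerate}
In both cases we cut the path at its first vertex in $H$. Its weight is at most $\mu(z)=\min\{a(z),a'(z)\}$. Each minimum is found by trying all price thresholds.

\subsection{Analysis}
Fix a window, and let $\omega\le B$ be the value of \eqref{lp} at its last demand. We apply Lemmas~\ref{lem:disks} and~\ref{lem:separated} to the demands up to that one, so that $\omega$ takes the place of $W$. At the end of the window, let
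\[ \Psi=B\phi/\phi_0\ge\sum_vb_vp_v\qquad\text{and}\qquad\Psi'=\sum_vb_vp'_v . \]
Sums over $z$ range over the terminals of the window that are not ignored.

\begin{lemma}\label{lem:mu}
$\sum_z\mu(z)\le20L\omega+8(\Psi+\Psi')$.
\end{lemma}
\begin{proof}
Use the prices $\max\{p_v,p'_v\}$ from the end of the window. Consider a $j$-short path from $z$ to $r$ or to an earlier terminal. If it meets $T$, then $a(z)\le2^j$. If it does not, then $a'(z)\le2^j$. Hence $Z_j=\{z:\mu(z)>2^j\}$ is $j$-separated. Since $\mu(z)\le\sum_{j:\,2^j<\mu(z)}2^j$, Lemma~\ref{lem:separated} gives the bound.
\end{proof}

For the regular purchases the factor $L$ disappears. The reason is that $a(z)$ is measured to the fixed tree $T$, which limits how disks of different sizes can overlap.

\begin{lemma}\label{lem:beta}
$\sum_{z\text{ regular}}\beta(z)\le2\Psi+16\omega$.
\end{lemma}
\begin{proof}
For $\theta>0$, let $X_\theta$ be the set of vertices whose regular price exceeds $\theta$ at the end of the window. Let $Z_\theta$ be the set of regular terminals $z\notin X_\theta$ with $\beta(z)>\theta$. For $z\in Z_\theta$, let $D(z,\theta)$ be the open disk of radius $a(z)/4$ around $z$ in $G-X_\theta$. It does not contain $r$, for otherwise $\beta(z)\le\theta$.

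\begin{claim}\label{claim}
Let $\theta\le\theta'$, $z\in Z_\theta$ and $z'\in Z_{\theta'}$. If $D(z,\theta)$ meets $D(z',\theta')$, then $a(z)\ge a(z')/2$.
\end{claim}
Suppose that $a(z)<a(z')/2$. Then $G-X_{\theta'}$ contains a path from $z'$ to $z$ of weight less than $3a(z')/8$. If $z$ arrived before $z'$, this path shows that $\beta(z')\le\theta'$, a contradiction. If $z$ arrived after $z'$, extend the path by the one that defines $a(z)$. The result is a walk from $z'$ to $T$ of weight less than $7a(z')/8$. When $z'$ arrived, all its regular prices were at most $\max\{\theta',a(z)\}$. This is less than $a(z')$, because $\theta'<\beta(z')\le a(z')$. We have contradicted the definition of $a(z')$, and the claim follows.

For a fixed $\theta$ the disks are disjoint. Indeed, suppose that $D(z,\theta)$ meets $D(z',\theta)$ and that $z$ arrived before $z'$. Claim~\ref{claim}, with the two terminals exchanged, gives $a(z)\le2a(z')$. So $G-X_\theta$ contains a path from $z'$ to $z$ of weight less than $3a(z')/4$. This implies $\beta(z')\le\theta$, a contradiction.

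Let $f_u(\theta)=4/a(z)$ if $u\in D(z,\theta)$ for some $z\in Z_\theta$, and let $f_u(\theta)=0$ otherwise. Lemma~\ref{lem:disks} gives
\begin{equation}\label{eq:count}
\#\{z\text{ regular}:\beta(z)>\theta\}\le|X_\theta|+|Z_\theta|\le2b(X_\theta)+\sum_um_uf_u(\theta).
\end{equation}
Fix $u$ such that $f_u$ is not identically zero, and let $\theta^*$ be the supremum of its support. If $u\in D(z,\theta)$ and $u\in D(z',\theta')$ with $\theta\le\theta'$, then $a(z)\ge a(z')/2>\theta'/2$ by Claim~\ref{claim}. Hence $f_u\le8/\theta^*$ everywhere, and $\int_0^\infty f_u(\theta)\,d\theta\le8$. Now integrate \eqref{eq:count} over $\theta$, using $\int_0^\infty b(X_\theta)\,d\theta\le\Psi$ and $\sum_um_u=2\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The first regular attachments at all vertices together add at most $2\eps$ to $\phi$. Any further regular attachment at $v$, made for a terminal $z$, raises $b_vp_v$ by $\eps p_v\le\eps\beta(z)$. By Lemma~\ref{lem:beta} and $\omega\le B$,
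\[ \Psi-B\le2\eps B+\eps(2\Psi+16B). \]
Thus $\Psi\le2B$, which means that $\phi$ at most doubles in each window. The same reasoning for auxiliary attachments, with Lemma~\ref{lem:mu}, gives
\[ \Psi'\le2\eps B+\eps(20L\omega+16B+8\Psi'), \]
and hence $\Psi'\le B+L\omega$.

By Lemma~\ref{lem:mu}, the weight bought in the window is at most $28L\omega+24B$. The budgets grow geometrically, so they sum to at most $2R\max\{W_0,W\}$. Every window except the last has $\omega\le B<W$, so the values $\omega$ sum to at most $3W$. This proves the weight bound.

The degree of $v$ is at most two plus the number of attachments at $v$. At the end, $b_vy_v\le\phi\le2^{1+\log\Lambda/\log R}$. By Bernoulli's inequality, the number of regular attachments at $v$ is therefore $O(b_v(L+\log\Lambda/\log R))$. Auxiliary attachments at $v$ occur only in the window in which $v$ joins $H$, since $v$ belongs to $T$ afterwards. In that window $b_vy'_v\le\Psi'/B\le1+L$, so there are $O(b_vL)$ of them.
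\end{proof}

\section{A Matching Lower Bound}
We use the following result of \cite[Section~3]{DEHLR}. For every $\ell$ and every randomized online algorithm, there is an unweighted Steiner tree instance with $2^\ell-1$ demands that has a solution of maximum degree three, but on which the algorithm gives some vertex expected degree at least $\ell/2$. Our second instance is the one from \cite[Theorem~1.3]{DEHLR}, with the base of the weights changed from $n$ to $4R$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first instance, with all weights zero, gives the bound $\Omega(\log k)$. Let $\gamma=4R$ and $m=\min\{k,\lfloor\log_\gamma\Lambda\rfloor\}$. It remains to force expected load $\Omega(m)$, and we may assume that $m\ge1$.

Take a path $r,v_1,\dots,v_m$ of weight zero. For each $i\le m$, add a vertex $t_i$, an edge $rt_i$ of weight zero, and an edge $t_iv_i$ of weight $\gamma^i$. All degree bounds are three, and the terminals $t_1,\dots,t_m$ arrive in this order.

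The first $i$ terminals can be served by the path, the edge $rt_i$, and the edges $t_lv_l$ for $l<i$. This tree has maximum degree at most three and weight at most $2\gamma^{i-1}\le\Lambda$. After step $i$, the expected weight of the algorithm is therefore at most $2R\gamma^{i-1}=\gamma^i/2$. By Markov's inequality, it has bought $t_iv_i$ by then with probability at most $1/2$. So it has bought $rt_i$ with probability at least $1/2$. Summing over $i$, the expected load of $r$ is at least $m/6$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR95} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 24(3):440--456, 1995.
\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J. ACM}, 44(3):486--504, 1997.
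\bibitem{BC97} P.~Berman and C.~Coulston. On-line algorithms for Steiner tree problems. In \emph{STOC}, pages 344--353, 1997.
\bibitem{BEV} S.~Borst, M.~Eli\'a\v{s}, and M.~Venzin. Stronger adversaries grow cheaper forests: online node-weighted Steiner problems. In \emph{SODA}, 2025. arXiv:2410.18542.
\bibitem{DEHLR} S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, and H.~R\"acke. Online degree-bounded Steiner network design. arXiv:1704.05430. Preliminary version in \emph{SODA}, 2016.
\bibitem{DEHLRS} S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, H.~R\"acke, and S.~Seddighin. Online weighted degree-bounded Steiner networks via novel online mixed packing/covering. In \emph{ICALP}, pages 42:1--42:14, 2016. arXiv:1704.05811.
\bibitem{FR94} M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{J. Algorithms}, 17(3):409--423, 1994.
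\bibitem{GHHJ} I.~Gholami, I.~Hajiaghayi, M.~Hajiaghayi, and P.~Jabbarzade. The tight competitive ratio of greedy for online Steiner forest. arXiv:2610.40569, 2026.
\bibitem{G06} M.~X. Goemans. Minimum bounded degree spanning trees. In \emph{FOCS}, pages 273--282, 2006.
\bibitem{GW95} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2):296--317, 1995.
\bibitem{IW91} M.~Imase and B.~M. Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.}, 4(3):369--384, 1991.
\bibitem{LS13} L.~C. Lau and M.~Singh. Additive approximation for bounded degree survivable network design. \emph{SIAM J. Comput.}, 42(6):2217--2242, 2013.
\bibitem{MRSR98} M.~V. Marathe, R.~Ravi, R.~Sundaram, S.~S. Ravi, D.~J. Rosenkrantz, and H.~B. Hunt~III. Bicriteria network design problems. \emph{J. Algorithms}, 28(1):142--171, 1998.
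\bibitem{SL07} M.~Singh and L.~C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. In \emph{STOC}, pages 661--670, 2007.
\bibitem{U15} S.~Umboh. Online network design algorithms via hierarchical decompositions. In \emph{SODA}, 2015. arXiv:1410.4240.
\end{thebibliography}

\end{document}
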